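# Complete Refactoring-as-Propositions: An Exact Ghost Theorem and the Completeness of Differential Refinement Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prebet and Platzer derive refactorings of hybrid programs in differential refinement logic (dRL). Their ghost theorem moves a nondeterministic assignment $x:=*$ into a single-hole context, provided $x$ is not free in the subprogram. We replace this side condition by a necessary and sufficient one, for any number of holes and ghost variables, and derive the resulting rule in the same calculus. We then ask whether *every* valid refactoring is derivable, relative to differential dynamic logic (dL). The existing calculus is incomplete: it cannot prove that rescaling time is a ghost equivalence. Two axioms about a single differential equation make it complete for all of dRL, and neither can be omitted. Without them, it is still complete for all refinements that preserve the sequence of continuous steps.

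## 1. Introduction

We write sequential composition as juxtaposition, $1$ for $?\mathit{true}$, and $0$ for $?\mathit{false}$. For a list of variables $X$, the program $h_X$ performs $x:=*$ for each $x\in X$. The formula $\alpha\le\beta$ holds in a state if every state reachable from it by $\alpha$ is also reachable by $\beta$. The formula $\alpha\equiv\beta$ is mutual refinement.

### Previous results

Loos and Platzer [1] introduced dRL. They observed that refinement is semantically expressible in dL: if $X$ contains the bound variables of $\alpha$ and $\beta$, and $U$ is fresh, then

$$\alpha\le\beta\;\leftrightarrow\;\forall U\,\big(\langle\alpha\rangle X{=}U\to\langle\beta\rangle X{=}U\big)\tag{E}$$

is valid. Prebet and Platzer [2] gave the current calculus and a decidable fragment. That calculus does not have (E) as an axiom.

In [3] they extended the calculus and derived global, local and ghost refactorings, each under a sufficient condition. Their ghost theorem [3, Theorem 2] derives

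$$C(\alpha)\,h\;\equiv\;C(\alpha h)\,h\tag{Gh}$$

when $h=h_x$, the context $C$ has one hole, $x$ is fresh for $C$, and $x\notin FV(\alpha)$. This excludes counters, accumulators, and clocks that are not reset.

The dL calculus is complete relative to any differentially expressive logic [5]. Hellwig, Qian and Platzer [6] prove a different, trace-based refinement logic complete for certifying index reductions. I know of no earlier relative completeness or relative incompleteness theorem for the calculus of [2,3].

### New results

Let $\mathsf K$ be the calculus of [2,3], recalled in Section 2. Let $\mathsf K+\mathsf{dL}$ have all valid refinement-free formulas as extra axioms. Some such oracle is needed for completeness, since dL validity is not recursively enumerable [4].

Fix a list $G$ of ghost variables and put $h=h_G$. A program is *$G$-fresh* if no variable of $G$ occurs in it. A *$G$-context* is built from $G$-fresh programs and any number of holes by choice, composition and iteration.

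Given $\alpha$, let $Y$ list its variables outside $G$, and let $U,V$ be fresh lists of the same length. Define

$$P_\alpha=(Y{:=}U)\,\alpha\;?(Y{=}V)\,h,\qquad \rho=(hP_\alpha\le P_\alpha),\qquad \mathrm{Ghost}(\alpha)=(\alpha h\le\alpha\;?\rho\;h).$$

Informally, $\mathrm{Ghost}(\alpha)$ says that each run of $\alpha$ can leave behind a ghost value suitable for any prescribed possible visible behaviour of the next run.

**Theorem 1 (Exact ghost theorem).** Let $\alpha$ be any hybrid program.

1. For every $G$-context $C$, (Gh) is derivable in $\mathsf K$ from the premise $\mathrm{Ghost}(\alpha)$.
2. $\mathrm{Ghost}(\alpha)$ is valid if and only if (Gh) is valid for all $G$-contexts. This holds if and only if (Gh) is valid for one explicit single-hole context $C_\alpha$.
3. If $G\cap FV(\alpha)=\emptyset$, then $\mathsf K$ proves $\mathrm{Ghost}(\alpha)$.

Parts 1 and 3 contain the ghost theorem of [3], and part 2 shows that the new hypothesis cannot be weakened. No new axiom or oracle is used.

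For a differential equation $\delta$ with list of bound variables $B$, and fresh $U$, consider

$$\text{(Frame)}\quad \delta\le h_B,\qquad\qquad \text{(Jump)}\quad \langle\delta\rangle B{=}U\to (B{:=}U)\le\delta .$$

Both are valid because $\delta$ changes only $B$. Let $\mathsf K^+$ be $\mathsf K$ with these two axioms.

**Theorem 2 (Completeness).** $\mathsf K^+$ derives (E) for all programs. Hence every dRL formula is provably equivalent to a dL formula, and $\mathsf K^++\mathsf{dL}$ proves every valid dRL formula.

In particular, every valid global, local or ghost refactoring is derivable in $\mathsf K^++\mathsf{dL}$, in every context.

**Theorem 3 (Both axioms are needed).** The valid ghost equivalence

$$\{x'=1\}\,h_{x'}\equiv\{x'=2\}\,h_{x'}$$

is derivable neither in $\mathsf K+\mathsf{dL}+\text{(Frame)}$ nor in $\mathsf K+\mathsf{dL}+\text{(Jump)}$. Moreover, some valid instances of (Gh) are not derivable in $\mathsf K+\mathsf{dL}$.

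The *log* of a run has one entry $(\delta,u,v)$ for each continuous step, in order. Here $\delta$ is the equation executed, $u$ gives the values of $FV(\delta)$ before the step, and $v$ gives the values of $BV(\delta)$ after it.

**Theorem 4 (Completeness without new axioms).** Let $\varphi,\alpha,\beta$ be refinement-free. Suppose that for every run of $\alpha$ from a state satisfying $\varphi$, there is a run of $\beta$ with the same initial state, log and final state. Then $\mathsf K+\mathsf{dL}$ proves $\varphi\to\alpha\le\beta$.

The two programs in Theorem 4 need not have similar control structure.

## 2. The calculus

We use the syntax of [3], which has no program constants or uninterpreted symbols, and the semantics of [2]. "Variable" includes differential symbols $x'$. As in [3, §4.1], the assignment axioms apply to these too.

A differential equation $\delta=\{x'=\theta\,\&\,Q\}$ may be a system. As usual, $\theta$ and $Q$ are differential-free and $Q$ is first-order. Tests may contain arbitrary formulas. Lists consist of distinct variables, and in $X{:=}U$ and $X{=}U$ the two lists are disjoint.

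$FV$, $BV$ and $MBV$ denote the syntactic free, bound and must-bound variables [2,5]. We need these clauses:

$$
\begin{aligned}
&FV(\delta)=x\cup FV(\theta)\cup FV(Q),\qquad BV(\delta)=MBV(\delta)=x\cup x',\\
&FV(\alpha\beta)=FV(\alpha)\cup(FV(\beta)\setminus MBV(\alpha)),\\
&FV(\alpha\le\beta)=FV(\alpha)\cup FV(\beta)\cup\big((BV(\alpha)\cup BV(\beta))\setminus(MBV(\alpha)\cap MBV(\beta))\big).
\end{aligned}
$$

The sound calculus $\mathsf K$ consists of the axioms and rules of [2,3], read as schemata. They fall into four groups.

**A. The dL calculus** [5], instantiated with dRL formulas. It has first-order logic with equality, real arithmetic, normal modal reasoning, congruence rules, and the axioms for the program operators and differential equations. These include loop induction, $[h_x]\varphi\leftrightarrow\forall x\,\varphi$, and

$$\text{(Vac)}\quad\varphi\to[\alpha]\varphi\quad\text{if }FV(\varphi)\cap BV(\alpha)=\emptyset.$$

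**B. Structural axioms.** Refinement is a preorder. The idempotent semiring laws hold, as do $?\varphi\,?\psi\equiv{?(\varphi\wedge\psi)}$, $?\varphi\,\cup{?\psi}\equiv{?(\varphi\vee\psi)}$ and $\alpha^*\equiv1\cup\alpha\alpha^*\equiv1\cup\alpha^*\alpha$. A rule replaces provably equivalent programs in any formula. Further:

$$
\begin{array}{ll}
([\le])&\alpha\le\beta\to([\beta]\varphi\to[\alpha]\varphi)\\
(?)&(?\varphi\le{?\psi})\leftrightarrow(\varphi\to\psi)\\
(;)&\alpha\le\gamma\wedge[\alpha](\beta\le\kappa)\to\alpha\beta\le\gamma\kappa\\
(\cup)&\alpha\cup\beta\le\gamma\leftrightarrow\alpha\le\gamma\wedge\beta\le\gamma,\qquad \alpha\le\beta\vee\alpha\le\gamma\to\alpha\le\beta\cup\gamma\\
(\mathrm{loop})&[\alpha^*](\alpha\beta\le\beta)\to\alpha^*\beta\le\beta,\qquad\alpha\beta\le\alpha\to\alpha\beta^*\le\alpha\\
(\mathrm{unloop})&[\alpha^*](\alpha\le\beta)\to\alpha^*\le\beta^*\\
(\mathrm{det})&a\alpha\le a\beta\leftrightarrow[a](\alpha\le\beta)\quad\text{for $a$ a test or an assignment $x{:=}\theta$.}
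\end{array}
$$

**C. Assignment axioms.**

$$
\begin{gathered}
(x{:=}\theta)\equiv h_x\,?(x{=}\theta)\ \ (x\text{ not in }\theta),\qquad (x{:=}x)\equiv1,\qquad 1\le h_x,\\
\text{(merge)}\ \ h_x\,?\varphi(x)\,h_x\equiv h_x\,?\exists y\,\varphi(y),\qquad
\text{(swap)}\ \ \alpha h_x\equiv h_x\alpha\ \ (x\text{ fresh for }\alpha).
\end{gathered}
$$

This group also has further valid equations between products of assignments and tests. Our derivations do not use them.

**D. Refinement axioms for** $\delta=\{x'=\theta\,\&\,Q\}$. With $z,z'$ fresh for $\delta$:

$$
\begin{array}{ll}
(\mathrm{ODE})&\delta\le\{x'=\eta\,\&\,R\}\leftrightarrow[\delta](x'=\eta\wedge R)\\
&\delta\equiv{?Q}\,\delta\,?Q\equiv\delta\,(x'{:=}\theta)\equiv h_{x'}\delta\equiv\delta\delta,\qquad (x'{:=}\theta)\,?Q\le\delta\\
(\mathrm{cst})&\delta\,h_z\equiv(z{:=}\theta)\{x'=z\,\&\,Q\}\,h_z\quad(x\text{ not in }\theta)\\
(\mathrm{dG})&\delta\,h_{z,z'}\equiv(z{:=}c)\{x'=\theta,z'=\eta\,\&\,Q\}\,h_{z,z'}\quad(\eta\text{ linear in }z).
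\end{array}
$$

**Conventions for calculations.** Modulo derivable equivalence, programs form a Kleene algebra, since (loop) gives the star induction rules. We use standard Kleene algebra facts [7], including monotonicity of the operators and the rule that $\alpha\gamma\le\gamma\beta$ implies $\alpha^*\gamma\le\gamma\beta^*$.

A refinement derived *under assumptions* is applied to a factor of a product only when the factors to its left bind no free variable of those assumptions. This is justified by (;) and (Vac).

## 3. Derived principles

**Lemma 5.** The following are derivable in $\mathsf K$.

- **(a) Tests.** $[\alpha]\varphi\to\alpha\,?\varphi\equiv\alpha$ and $[\alpha]\neg\varphi\to\alpha\,?\varphi\equiv0$. If $FV(\varphi)\cap BV(\alpha)=\emptyset$, then $?\varphi\;\alpha\equiv\alpha\,?\varphi$.
- **(b) Assignments.** The programs $h_x$ commute and are idempotent. Also
$$(X{:=}U)\equiv h_X\,?(X{=}U),\qquad h_X\,?(X{=}U)\,h_X\equiv h_X,\qquad X{=}U\to(X{:=}U)\equiv1.$$
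For any term $\theta$, we have $(x{:=}\theta)\le h_x$, $(x{:=}\theta)h_x\equiv h_x$, and $\langle x{:=}\theta\rangle\psi\leftrightarrow[x{:=}\theta]\psi$.
- **(c) Cancellation.** If $U$ is fresh for $\alpha,\beta$, then $\alpha\le\beta h_U\to\alpha\le\beta$.
- **(d) Case splitting.** If $U$ is fresh for $\alpha,\beta,\gamma$, then $\forall U\,(\alpha\,?(X{=}U)\,\beta\le\gamma)\to\alpha\beta\le\gamma$.
- **(e) Dead variables.** If $X\cap FV(P)=\emptyset$ and $X\subseteq MBV(P)$, then $h_XP\equiv P$.
- **(f) Naming the final state.** If $BV(\beta)\subseteq B$ and $U$ is fresh, then
$$\langle\beta\rangle\psi\to\exists U\,\big(\langle\beta\rangle B{=}U\wedge\langle B{:=}U\rangle\psi\big).$$
Moreover, from the premise $\langle\beta\rangle B{=}U\to[\beta]B{=}U$ one derives $\langle\beta\rangle\psi\to[\beta]\psi$.

*Proof.* (a) The first two claims follow from (?) and (;). For the third, distinguish $\varphi$ from $\neg\varphi$. By (Vac), both sides are equivalent to $\alpha$ in the first case and to $0$ in the second.

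(b) Commutation is (swap), and idempotence is (merge) with a true test. For one variable, the three displayed claims follow respectively from the first axiom of group C, from (merge), and from $(x{:=}x)\equiv1$ by replacing equals. For lists, iterate and commute factors that concern different variables.

It follows that $(x{:=}u)\le h_x$ and $(x{:=}u)h_x\equiv h_x$ for fresh $u$. Since $u$ is not in the scope of a binder, it can be instantiated by $\theta$.

Finally, $\psi\leftrightarrow[x{:=}x]\psi$. So the dL assignment axiom gives
$$[x{:=}\theta]\neg\psi\leftrightarrow[x{:=}\theta]\neg[x{:=}x]\psi\leftrightarrow\neg[x{:=}\theta]\psi.$$

(c) Take $W$ fresh. Since $\exists W\,(U{=}W)$, we may assume $U{=}W$. Neither $\alpha$ nor $\beta$ binds $U$ or $W$, so (b) and the hypothesis give
$$\alpha\equiv\alpha\,(U{:=}W)\le\beta\,h_U\,(U{:=}W)\equiv\beta\,(U{:=}W)\equiv\beta.$$

(d) The hypothesis is $[h_U](\alpha\,?(X{=}U)\,\beta\le\gamma)$. By (b), (swap) and (;),
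$$\alpha\beta\le\alpha h_U\beta\equiv\alpha\,h_U\,?(X{=}U)\,h_U\,\beta\equiv h_U\,\alpha\,?(X{=}U)\,\beta\,h_U\le h_U\gamma h_U\equiv\gamma h_U.$$
Now apply (c).

(e) Let $\psi$ be $(X{:=}U)P\le P$, with $U$ fresh. By (b), $X{=}U\to\psi$ is derivable. The variables of $X$ are free in neither program of $\psi$ and must-bound in both, so they are not free in $\psi$. Hence $\exists X\,(X{=}U)\to\psi$ is derivable, and so is $\psi$. By (b) and (d), $h_XP\le P$. The converse follows from $1\le h_X$.

(f) We have $\psi\to\langle h_U\rangle(B{=}U\wedge\psi)$. By (swap), $\langle\beta\rangle\psi$ therefore implies $\exists U\,\langle\beta\rangle(B{=}U\wedge\psi)$. For such $U$ we get $\langle\beta\rangle B{=}U$. By (Vac) we also get $\exists B\,(B{=}U\wedge\psi)$, which is $\langle B{:=}U\rangle\psi$ by (b).

For the last claim, (b) turns $\langle B{:=}U\rangle\psi$ into $\forall B\,(B{=}U\to\psi)$. Then (Vac) gives $[\beta](B{=}U\to\psi)$, and the premise gives $[\beta]B{=}U$. ∎

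## 4. The exact ghost theorem

### Proof of Theorem 1, part 1

Take $\mathrm{Ghost}(\alpha)$ as a premise. By generalization and instantiation, its variables $U,V$ can be renamed to be as fresh as needed.

**Step 1: two consecutive runs.** For every $G$-fresh $\gamma$, we derive

$$\alpha\,\gamma\,h\,\alpha\,h\le\alpha\,\gamma\,\alpha\,h.\tag{1}$$

By two uses of Lemma 5(d), it suffices to bound
$$L=\alpha\,\gamma\,h\;?(Y{=}U)\,\alpha\;?(Y{=}V)\,h$$
by the right side of (1). Put $\sigma=\gamma\,?(Y{=}U)$.

Both programs in $\rho$ have $Y\cup G$ as their bound and their must-bound variables. Hence $FV(\rho)\subseteq G\cup U\cup V$. So $\sigma$ commutes with $?\rho$ by Lemma 5(a), and with $h$ by (swap). Also, $?(Y{=}U)\equiv{?(Y{=}U)}(Y{:=}U)$ by Lemma 5(b), and $?\rho\,hP_\alpha\le{?\rho}\,P_\alpha\le P_\alpha$ by (;). Therefore

$$L\equiv\alpha\,h\,\sigma P_\alpha\le\alpha\;?\rho\;h\,\sigma P_\alpha\equiv\alpha\,\sigma\;?\rho\;hP_\alpha\le\alpha\,\sigma P_\alpha\le\alpha\,\gamma\,\alpha\,h,$$

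where the first inequality is the premise.

**Step 2: splitting at the last or first hole.** For every $G$-context $C$ there are finitely many $G$-fresh programs $\gamma_i,\tilde\gamma_j$ and $G$-contexts $C_i,\tilde C_j$ such that, for every program $\xi$,

$$C(\xi)\equiv C(0)\cup\bigcup_iC_i(\xi)\,\xi\,\gamma_i,\qquad C(\xi)\equiv C(0)\cup\bigcup_j\tilde\gamma_j\,\xi\,\tilde C_j(\xi).\tag{2}$$

We prove the first form by induction on $C$. Holes, $G$-fresh programs and choices are immediate. For composition and iteration, write the decompositions of the subcontexts as $E\cup R$, with $E$ the hole-free part. Then use the Kleene algebra identities

$$
\begin{aligned}
(E_1\cup R_1)(E_2\cup R_2)&\equiv E_1E_2\cup R_1E_2\cup(E_1\cup R_1)R_2,\\
(E\cup R)^*&\equiv E^*\cup(E\cup R)^*RE^*.
\end{aligned}
$$

The second form is the mirror image.

Call a program *ready* if it is provably equivalent to a finite union of programs $\kappa\,\alpha\,\gamma$ with $\gamma$ $G$-fresh. By the first form in (2), if $D$ is ready then so is $D\,C(\alpha)$.

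**Step 3: moving $h$ forward.** For all ready $D$ and all $G$-contexts $C$,

$$D\,h\,C(\alpha h)\le D\,C(\alpha)\,h.\tag{3}$$

We use induction on $C$, for all $D$ simultaneously. For a $G$-fresh program this is (swap). For the hole it follows from (1). Choices follow by distributivity.

For $C=C_1C_2$, the program $D\,C_1(\alpha)$ is ready, so
$$D\,h\,C_1(\alpha h)\,C_2(\alpha h)\le D\,C_1(\alpha)\,h\,C_2(\alpha h)\le D\,C_1(\alpha)\,C_2(\alpha)\,h.$$

For $C=C_1^*$, the program $Z=D\,C_1(\alpha)^*$ is ready, so
$$Z\,h\,C_1(\alpha h)\le Z\,C_1(\alpha)\,h\le Zh.$$
By (loop), $Z\,h\,C_1(\alpha h)^*\le Zh$. Since $D\le Z$, this gives (3).

**Step 4: conclusion.** The program $\alpha$ is ready. By the second form in (2), and by (3),

$$C(\alpha h)\equiv C(0)\cup\bigcup_j\tilde\gamma_j\,\alpha\,h\,\tilde C_j(\alpha h)\le C(0)\cup\bigcup_j\tilde\gamma_j\,\alpha\,\tilde C_j(\alpha)\,h\le C(\alpha)\,h.$$

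Append $h$ to obtain $C(\alpha h)h\le C(\alpha)h$. The converse follows from $\alpha\le\alpha h$. ∎

### Proof of Theorem 1, part 2

Write $(y,g)\to(y_1,g_1)$ for the transitions of $\alpha$ on the values of $Y$ and $G$. Put
$$S(u,v)=\{g:\ (u,g)\to(v,g_1)\text{ for some }g_1\}.$$

When $U,V$ have values $u,v$, the formula $\rho$ holds exactly if $S(u,v)$ is empty or contains the current value of $G$. Hence $\mathrm{Ghost}(\alpha)$ is valid if and only if:

> **(†)** Whenever $(y,g)\to(w,g_1)$ and $S(u,v)\ne\emptyset$, there is $g_2\in S(u,v)$ with $(y,g)\to(w,g_2)$.

With a fresh variable $c$, a fresh list $W$, and hole $\square$, define

$$C_\alpha=(c{:=}0)\Big(\big({?(c{=}0)}\,\cup\,{?(c{=}1\wedge Y{=}W)}(Y{:=}U)\big)\;\square\;(c{:=}c{+}1)\Big)^*\;?(c{=}2\wedge Y{=}V).$$

For $\xi\in\{\alpha,\alpha h\}$, the program $C_\alpha(\xi)$ has the same transitions as
$$\xi\;?(Y{=}W)\,(Y{:=}U)\,\xi\;?(Y{=}V)\,(c{:=}2).$$

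Suppose (Gh) is valid for $C_\alpha$, and assume the hypotheses of (†). Then $C_\alpha(\alpha h)h$ has a run from any state where $(Y,G,U,V,W)=(y,g,u,v,w)$. So $C_\alpha(\alpha)h$ has one too. In that run, the ghost value after the first execution of $\alpha$ is the required $g_2$. Thus $\mathrm{Ghost}(\alpha)$ is valid.

By part 1 and soundness, validity of $\mathrm{Ghost}(\alpha)$ implies (Gh) for all $G$-contexts, including $C_\alpha$. ∎

### Proof of Theorem 1, part 3, and further instances

**Corollary 6.** Suppose $FV(J)\subseteq G$, and $\mathsf K$ proves both $[\alpha]J$ and $J\to h\alpha h\le\alpha h$. Then $\mathsf K$ proves $\mathrm{Ghost}(\alpha)$, and hence (Gh) for all $G$-contexts.

*Proof.* By (swap),
$$hP_\alpha\equiv(Y{:=}U)\,h\alpha h\;?(Y{=}V),\qquad P_\alpha\equiv(Y{:=}U)\,\alpha h\;?(Y{=}V).$$
So $J\to\rho$, and therefore $[\alpha]\rho$. Lemma 5(a) gives $\alpha\equiv\alpha\,?\rho$. ∎

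If $G\cap FV(\alpha)=\emptyset$, Lemma 5(e) gives $h\alpha h\equiv\alpha h$. Taking $J=\mathit{true}$ proves part 3. ∎

The following examples go beyond the hypothesis of [3], because the ghost variable is free.

- **Accumulators and running clocks.** Suppose $\mathsf K$ proves $\alpha h\equiv\beta h$ with $\beta$ $G$-fresh. Then $h\alpha h\equiv h\beta h\equiv\beta h\equiv\alpha h$. So $\mathsf K$ proves $C(\alpha)h\equiv C(\beta)h$ with no further condition on $\alpha$. This covers $x{:=}x{+}y$ with ghost $x$. Taking $c$ equal to $z$ in (dG), it also covers linear differential ghosts that are never reset.
- **Guarded ghosts.** Take $G=(x)$, $\alpha={?(x\ge0)}(x{:=}x{+}y^2)$ and $J=(x\ge0)$. Under $J$ we have $h\alpha h\le h\equiv\alpha h$, so Corollary 6 applies, although the ghost can block execution.
- **Prophecies.** With $G=(x)$, the program $?(x{=}0\vee x{=}1)\,(y{:=}x)\,(x{:=}0\cup x{:=}1)$ satisfies (†), although the ghost determines a visible variable.

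The unsafe example $?(x{=}0)(x{:=}1)$ from the introduction of [3] violates (†).

*Remark.* Holes of $G$-contexts do not occur inside tests. The proof in [3] has the same restriction, and some restriction is necessary: for $C={?(1\le\square)}$ and $\alpha=(x{:=}0)$, (Gh) would assert $?(x{=}0)\,h_x\equiv h_x$.

## 5. Completeness

Fix a program $P$. Say that $\beta$ *realizes* $P$ in a given calculus if, for every program $\kappa$, the calculus proves

$$\langle\beta\rangle(P\le\kappa)\to P\le\beta\kappa.$$

This property turns a reachability statement into a refinement.

**Lemma 7.** In any extension of $\mathsf K$ by axioms:

1. Tests realize $P$, and the programs realizing $P$ are closed under choice, composition and iteration.
2. If $h_XP\equiv P$ is derivable and $x\in X$, then $x{:=}\theta$ and $h_x$ realize $P$.

*Proof.* (1) Under $\varphi$ we have $?\varphi\,\kappa\equiv\kappa$, which handles tests. For choice, split the diamond and use $\beta_i\kappa\le(\beta_1\cup\beta_2)\kappa$. For composition, each of the following formulas implies the next:
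$$\langle\beta_1\rangle\langle\beta_2\rangle(P\le\kappa),\qquad\langle\beta_1\rangle(P\le\beta_2\kappa),\qquad P\le\beta_1\beta_2\kappa.$$

For iteration, let $\chi$ be $P\le\beta^*\kappa$. Then $P\le\kappa$ implies $\chi$. Also $\langle\beta\rangle\chi$ implies $P\le\beta\beta^*\kappa$, and hence $\chi$. So $\neg\chi$ is an invariant of $\beta$, and loop induction gives $\langle\beta^*\rangle\chi\to\chi$.

(2) Let $a=(x{:=}\theta)$. By Lemma 5(b), $aP\equiv a\,h_XP\equiv h_XP\equiv P$. By the same lemma, $\langle a\rangle(P\le\kappa)$ implies $[a](P\le\kappa)$. So $P\equiv aP\le a\kappa$ by (;).

For $h_x$, Lemma 5(f) gives a fresh $u$ with $\langle x{:=}u\rangle(P\le\kappa)$. Then $P\le(x{:=}u)\kappa\le h_x\kappa$. ∎

### Proof of Theorem 2

The forward direction of (E) follows from $([\le])$. For the converse, put $P=(X{:=}U)$, so that $h_XP\equiv P$.

*Upper bound on $\alpha$.* Every test, assignment and differential equation executed by $\alpha$ refines $h_X$, by Lemma 5(b) and (Frame). Since $1\le h_X$ and $h_Xh_X\equiv h_X$, structural induction gives $\alpha\le h_X$. Hence

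$$\alpha\;?(X{=}U)\le P.\tag{4}$$

*Lower bound on $\beta$.* Let $\delta$ be a differential equation executed by $\beta$, with bound variables $B\subseteq X$. Assume $\langle\delta\rangle(P\le\kappa)$. Lemma 5(f) gives a fresh $W$ with $\langle\delta\rangle B{=}W$ and $\langle B{:=}W\rangle(P\le\kappa)$. By Lemma 7 and (Jump),
$$P\le(B{:=}W)\kappa\le\delta\kappa.$$
So $\delta$ realizes $P$, and by Lemma 7 so does $\beta$. Since $X{=}U\to P\le1$, taking $\kappa=1$ gives

$$\langle\beta\rangle X{=}U\to P\le\beta.\tag{5}$$

*Conclusion.* Assume the right side of (E) and fix $U$. If $\neg\langle\alpha\rangle X{=}U$, then $\alpha\,?(X{=}U)\equiv0\le\beta$. Otherwise $\langle\beta\rangle X{=}U$ holds, and (4) and (5) give $\alpha\,?(X{=}U)\le\beta$. Lemma 5(d) yields $\alpha\le\beta$.

Applying (E) to innermost refinements first, and using congruence, makes any formula provably equivalent to a refinement-free one. If the original formula is valid, so is the result, which is then an axiom of $\mathsf K^++\mathsf{dL}$. ∎

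Call a program *discrete* if it has no differential equation outside its tests. For discrete programs the proof uses neither new axiom.

**Corollary 8.** $\mathsf K+\mathsf{dL}$ proves every valid formula in which all refinements relate discrete programs.

## 6. Both axioms are needed

Prebet and Platzer remark that their refinement of differential equations behaves intuitively as if there were a global clock [2]. We show that the whole calculus is sound for such a clock, which the intended semantics does not have.

The *duration* of a run is the sum of the durations of its continuous steps. Let $\bowtie$ be either $\le$ or $\ge$ on the reals. The *$\bowtie$-semantics* changes only the clause for refinement, recursively also inside tests:

> $\alpha\le\beta$ holds at $s$ if, for every run of $\alpha$ from $s$ of duration $d$, there is a run of $\beta$ from $s$ with the same final state and a duration $e\bowtie d$.

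**Lemma 9.** $\mathsf K+\mathsf{dL}$ is sound for both $\bowtie$-semantics.

*Proof.* Refinement-free formulas keep their meaning, so the oracle axioms are valid.

*Group A.* Choose $\tau,\tau'$ fresh for the derivation at hand. Let $\alpha^\tau$ add $\tau'=1$ to every differential equation executed by $\alpha$. Let $T=\{\tau'=1\}h_{\tau'}$ if $\bowtie$ is $\le$, and $T=\{\tau'=-1\}h_{\tau'}$ otherwise. Obtain $\psi^\circ$ from $\psi$ by replacing each refinement $\alpha\le\beta$, innermost first, by
$$\forall\tau\,(\alpha^\tau T\le\beta^\tau T).$$

The program $T$ increases $\tau$ (respectively, decreases it) by an arbitrary nonnegative amount. So $\psi$ holds in the $\bowtie$-semantics exactly when $\psi^\circ$ holds in the ordinary semantics.

The translation commutes with connectives, quantifiers, modalities and admissible substitutions. It preserves $FV$, $BV$ and $MBV$. It therefore maps each instance of an axiom or rule of group A to another such instance, and ordinary soundness applies.

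*Group B.* The relation $\bowtie$ is a preorder compatible with addition.

- The two sides of each program equation have the same runs up to endpoints and duration.
- Axiom $([\le])$ holds because timed refinement implies inclusion of final states.
- The preorder axioms, (?), $(\cup)$ and (det) are immediate.
- For (;) and (unloop), replace the pieces of a run one at a time and add their durations.
- For the two (loop) axioms, absorb one iteration at a time, from the right and from the left respectively.
- Mutual timed refinement in all states is preserved by the program operators, and it leaves the truth of modalities and refinements unchanged. So the replacement rule is sound.

*Group C.* All runs have duration zero, except in (swap). There, a run of $\alpha$ can be repeated with the same duration for any value of the fresh variable.

*Group D.* In each equation, both sides admit the same endpoints and durations. For $\delta\delta\equiv\delta$, concatenate two solutions, or append one of duration zero. For (dG), the linear equation for $z$ has a solution throughout the time interval of the given solution for $x$. The remaining equations use the same solution on both sides. The refinement $(x'{:=}\theta)\,?Q\le\delta$ is witnessed by a run of duration zero.

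If the right side of (ODE) holds, every solution of $\delta$ from the current state solves the second equation within its domain, with the same duration. Conversely, timed refinement of the two equations implies their ordinary refinement, which implies the right side. ∎

### Proof of Theorem 3

Runs of $h_B$ and of $B{:=}U$ have duration zero. So (Frame) is valid in the $\le$-semantics, and (Jump) is valid in the $\ge$-semantics.

Both $\{x'=1\}h_{x'}$ and $\{x'=2\}h_{x'}$ increase $x$ by an arbitrary nonnegative amount and leave $x'$ arbitrary. Their equivalence is therefore valid. But going from $x=0$ to $x=2$ takes exactly time $2$ in the first program and exactly time $1$ in the second. The equivalence thus fails in both $\bowtie$-semantics, and Lemma 9 gives the first claim.

For the second claim, take $G=(x,x')$, $\alpha=\{x'=1\,\&\,x\le1\}$ and $C=\square^*$. Both sides of (Gh) have the same transitions as $h$, so (Gh) is valid. From $x=0$, the program $(\alpha h)^*h$ has a run of duration $2$, while all runs of $\alpha^*h$ have duration at most $1$. So (Gh) fails in the $\ge$-semantics. ∎

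## 7. Completeness for log-preserving refinements

We prove Theorem 4, working in $\mathsf K+\mathsf{dL}$. Here the continuous steps cannot be replaced by a jump. Instead we guess the entire log in advance and use a program that replays it. The guess is a prophecy variable in the sense of Abadi and Lamport [8], holding a sequence as in [9].

Let $X$ list all variables of $\varphi,\alpha,\beta$. Let $\delta_1,\dots,\delta_m$ be the distinct differential equations that $\alpha$ or $\beta$ executes. Let $I_i$ list $FV(\delta_i)$ and let $O_i$ list $BV(\delta_i)$.

### Step 1: coding logs

We use digit interleaving, as in [4]. Simple loops define $\mathbb N$ and the maps $n\mapsto2^n$ and $n\mapsto10^n$ in dL. Hence, for $b\in\{2,10\}$, $a\in[0,1)$ and $n\ge1$, dL defines the digit
$$d_b(a,n)=\lfloor b^na\rfloor-b\lfloor b^{n-1}a\rfloor.$$

Fix a semialgebraic bijection $f:\mathbb R\to(0,1)$ and put
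$$\pi(a_1,a_2)=\sum_{n\ge1}\big(d_2(f(a_1),n)+2d_2(f(a_2),n)\big)10^{-n}.$$
This is an injection $\mathbb R^2\to[0,1)$. Its graph is dL-definable by comparing all digits. Nesting $\pi$ and adding $i$ gives injections
$$c_i:\mathbb R^{|I_i|}\times\mathbb R^{|O_i|}\times\mathbb R\to[i,i+1)$$
with dL-definable graphs. We choose defining formulas whose only free variables are the arguments and the value, and whose bound variables are used nowhere else.

Code the empty log by $0$. Code a log with first entry $(\delta_i,u,v)$ by $c_i(u,v,w)$, where $w$ is the code of the rest.

With fresh variables $r,t$, define

$$
\begin{aligned}
\mathrm{In}_i&=\exists q\,\exists s\;\;r=c_i(I_i,q,s),&
\mathrm{Out}_i&=\exists p\,\exists s\;\;r=c_i(p,O_i,s),\\
\mathrm{Tail}&=\textstyle\bigvee_i\exists p\,\exists q\;\;t=c_i(p,q,r),&
\mathrm{pop}&=(t{:=}r)\,h_r\;?\mathrm{Tail}\;(t{:=}0),
\end{aligned}
$$

$$\delta_i^\#={?\mathrm{In}_i}\;\delta_i\;?\mathrm{Out}_i\;\mathrm{pop}.$$

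The program $\delta_i^\#$ executes the step predicted by the first entry of $r$ and then removes that entry. It has at most one final state from each initial state.

Let $\alpha^\#$ and $\beta^\#$ arise by replacing each executed $\delta_i$ by $\delta_i^\#$. The $c_i$ are injective with disjoint ranges. So the runs of $\alpha^\#$ that end with $r=0$ correspond exactly to the runs of $\alpha$ whose log is coded by the initial value of $r$. The same holds for $\beta$.

Let $U$ be fresh and put $\omega=(r{=}0\wedge X{=}U)$. By the hypothesis of the theorem,

$$\varphi\wedge\langle\alpha^\#\rangle\omega\to\langle\beta^\#\rangle\omega\tag{6}$$

is a valid dL formula.

### Step 2: introducing and erasing the prophecy

Put $k=h_{r,t}$ and $H=h_r\,(t{:=}0)\equiv k\,?(t{=}0)$. By (swap) and Lemma 5(a), both commute with every program for which $r,t$ are fresh. We derive

$$\beta^\#\le\beta k,\qquad\alpha H\le H\alpha^\#.\tag{7}$$

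The first follows by structural induction from $1\le k$, $\mathrm{pop}\le k$, $kk\equiv k$ and commutation.

For the second, discrete atomic programs commute with $H$, and the three program operators are handled by Kleene algebra. It remains to derive $\delta_iH\le H\delta_i^\#$. By three uses of Lemma 5(d), it suffices to derive
$$?(I_i{=}u)\;\delta_i\;?(O_i{=}v)\;H\;?(r{=}w)\le H\delta_i^\#$$
for fresh $u,v,w$.

Since $\exists z\;z=c_i(u,v,w)$ is valid, we may assume $z=c_i(u,v,w)$ with $z$ fresh. None of the programs below binds $z,u,v,w$. Put
$$E=(r{:=}z)(t{:=}0)\equiv k\;?(r{=}z\wedge t{=}0),$$
which commutes with $\delta_i$. Under the assumption, the discrete refinements
$$?(O_i{=}v)\;H\;?(r{=}w)\le E\;?\mathrm{Out}_i\;\mathrm{pop},\qquad ?(I_i{=}u)\,E\le H\;?\mathrm{In}_i$$
are valid, and hence derivable by Corollary 8. Therefore

$$
\begin{aligned}
?(I_i{=}u)\;\delta_i\;?(O_i{=}v)\;H\;?(r{=}w)
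&\le{?(I_i{=}u)}\;\delta_i\,E\;?\mathrm{Out}_i\;\mathrm{pop}\\
&\equiv{?(I_i{=}u)}\,E\,\delta_i\;?\mathrm{Out}_i\;\mathrm{pop}\;\le\;H\delta_i^\#.
\end{aligned}
$$

### Step 3: the replay program

Define
$$S=h_X\bigcup_i\delta_i^\#,\qquad F={?(r{=}0)}\,(X{:=}U),\qquad P=S^*F.$$
We have $P\equiv F\cup SP$, $h_XS\equiv S$ and $h_XF\equiv F$. Hence $h_XP\equiv P$. Also $X\cap FV(P)=\emptyset$ and $X\subseteq MBV(P)$.

Put $M=S^*h_X$. Unfolding the star gives $h_XM\equiv M$, so $MM\le M$. Also $1\le M$. Every discrete atomic step of $\alpha$ refines $h_X\le M$, and every $\delta_i^\#$ refines $S\le M$. By structural induction, $\alpha^\#\le M$. Consequently

$$\alpha^\#\,?\omega\le S^*h_X\,?\omega\equiv P.\tag{8}$$

### Step 4: each $\delta_i^\#$ realizes $P$

Assume $\langle\delta_i^\#\rangle(P\le\kappa)$. Then $\mathrm{In}_i$ holds. We may also assume $I_i{=}W$ for a fresh list $W$. Valid dL implications give
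$$r\ne0,\qquad[h_X]\neg\mathrm{In}_j\ \ (j\ne i),\qquad[h_{I_i}](\mathrm{In}_i\to I_i{=}W).$$

By the first two, $F\equiv0$ and $h_X\delta_j^\#\equiv0$ for $j\neq i$. So $P\equiv h_X\delta_i^\#P$. By the third,
$$h_{I_i}\,?\mathrm{In}_i\le(I_i{:=}W)\equiv1.$$

Let $N=X\setminus I_i$ and $R=\delta_i\;?\mathrm{Out}_i\;\mathrm{pop}\;P$. Since $O_i=MBV(\delta_i)$, we have $FV(R)\cap X\subseteq I_i$. Also $N\subseteq MBV(R)$. So $h_NR\equiv R$ by Lemma 5(e). Since $h_N$ commutes with $?\mathrm{In}_i$, and $\mathrm{In}_i$ holds in the current state,

$$P\equiv h_{I_i}\;?\mathrm{In}_i\;h_NR\le h_NR\equiv R\equiv\delta_i^\#P.$$

The program $\delta_i^\#$ has at most one final state, so the premise in Lemma 5(f) is a valid dL formula. Hence $[\delta_i^\#](P\le\kappa)$. By (;), $P\le\delta_i^\#P\le\delta_i^\#\kappa$, as required.

### Step 5: conclusion

By Step 4 and Lemma 7, $\beta^\#$ realizes $P$. When $r=0$, all $\mathrm{In}_i$ are false for all values of $X$. So $\omega$ implies $S\equiv0$ and $P\equiv F\equiv1$. Taking $\kappa=1$ gives

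$$\langle\beta^\#\rangle\omega\to P\le\beta^\#.\tag{9}$$

Assume $\varphi$. If $\neg\langle\alpha^\#\rangle\omega$, then $\alpha^\#\,?\omega\equiv0\le\beta^\#$. Otherwise (6), (8) and (9) give $\alpha^\#\,?\omega\le\beta^\#$. By Lemma 5(d),
$$\varphi\to\alpha^\#\;?(r{=}0)\le\beta^\#.$$

The program $H$ binds no variable of $\varphi$. By Corollary 8, $H\,?(r{=}0)\,k\equiv Hk\equiv k$. So under $\varphi$, using (7),

$$\alpha\le\alpha k\equiv\alpha H\;?(r{=}0)\,k\le H\alpha^\#\;?(r{=}0)\,k\le H\beta^\#k\le H\beta kk\equiv\beta k.$$

Lemma 5(c) gives $\alpha\le\beta$. This proves Theorem 4. ∎
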